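# The Jiang–Su uniqueness theorem in arbitrary dimension, and exotic Jiang–Su algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Jiang–Su algebra $\mathcal Z$ is the only simple monotracial inductive limit of prime dimension drop algebras $\mathcal Z_{p,q}$. We extend this theorem, together with Masumoto's variation criterion, to limits of algebras $C(X)\otimes\mathcal Z_{p,q}$ with $X$ contractible. There is no restriction on dimension. Instead we impose a tameness condition on the connecting maps, which is automatic under slow dimension growth. We then show that uniqueness fails without this condition. For every $r\in(0,\infty]$ there is a simple limit of stable rank one that has the Elliott invariant of $\mathcal Z$ and radius of comparison $r$. The tensor product of any two of these algebras is $\mathcal Z$. We also construct such a family with the invariant of any UHF algebra.

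## 1. Introduction

### Previous results

Jiang and Su [JS] proved that $\mathcal Z$ is the only simple monotracial limit of prime dimension drop algebras. Masumoto [M] gave a Fraïssé-theoretic proof. He showed that three conditions on such an inductive system are equivalent: the limit is $\mathcal Z$; the limit is simple and monotracial; and the variation of the connecting maps tends to zero. Ghasemi [G] later proved strong self-absorption of $\mathcal Z$ by Fraïssé methods.

Classification theory gives much more (see [L, EGLN]). In particular, $\mathcal Z$ is determined by its Elliott invariant among simple unital $\mathcal Z$-stable approximately subhomogeneous (ASH) algebras. By [T2] and [MS], slow dimension growth can replace $\mathcal Z$-stability here. For homogeneous building blocks with diagonal connecting maps, Niu [N] showed that a unique trace makes dimension hypotheses unnecessary.

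In the other direction, Villadsen constructed non-$\mathcal Z$-stable simple AH algebras of stable rank one with many traces [V1], and monotracial ones of higher stable rank [V2]. Toms [T1, T2] and Hirshberg–Phillips [HP] found non-isomorphic simple AH algebras with equal Elliott invariants. These examples have large trace simplices or large $K$-groups.

To my knowledge, no non-$\mathcal Z$-stable simple separable nuclear non-elementary algebra was known with the invariant of $\mathcal Z$ or of a UHF algebra. Nor do I know of an earlier monotracial example of stable rank one.

### Definitions

A *block* is an algebra $D=D(X;p,q)=C(X)\otimes\mathcal Z_{p,q}$, where $p,q$ are coprime and $X$ is a contractible compact metric space, possibly of infinite dimension. Put $\Omega=X\times[0,1]$, with the maximum metric. Then $D$ consists of the continuous functions $a:\Omega\to M_p\otimes M_q$ with
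$$a(x,0)=a^0(x)\otimes 1,\qquad a(x,1)=1\otimes a^1(x).$$
For $0<t<1$ put $a^t=a(\cdot,t)$. Each *slice map* $a\mapsto a^t$, $t\in[0,1]$, is a surjection onto some $C(X,M_N)$ with $N\in\{p,q,pq\}$.

A *system* is a sequence of blocks $A_n=D(X_n;p_n,q_n)$ with unital injective connecting homomorphisms $\varphi_{n,m}:A_m\to A_n$. We regard the $A_n$ as subalgebras of the limit.

Let $\varphi:D\to D'$ be a unital homomorphism of blocks. Each $\omega\in\Omega'$ gives a probability measure $\mu_\omega$ on $\Omega$, defined by
$$\int f\,d\mu_\omega=\operatorname{tr}\varphi(f)(\omega)\qquad(f\in C(\Omega)),$$
where $\operatorname{tr}$ is the normalized trace. Write $K^\delta$ for the open $\delta$-neighbourhood of $K$. The *variation* of $\varphi$ is
$$V(\varphi)=\inf\{\delta>0:\ \mu_\omega(K)\le\mu_{\omega'}(K^\delta)\text{ for all }\omega,\omega'\in\Omega'\text{ and all closed }K\subseteq\Omega\}.$$
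If $X$ and $X'$ are points, this is Masumoto's variation, the largest diameter of the range of an ordered eigenvalue function. This follows from Hall's marriage theorem and the optimality of monotone matchings on the line.

A unital homomorphism $\psi:D\to C(X',M_N)$ is *$d$-diagonal* if it is conjugate, by a unitary of $C(X',M_N)$, to a direct sum of:

* any number of maps $a\mapsto a\circ\lambda$, $a\mapsto a^0\circ\lambda$ or $a\mapsto a^1\circ\lambda$, where each $\lambda$ is a continuous map from $X'$ to $\Omega$ or to $X$, as appropriate;
* at most one map $a\mapsto\chi(a)\circ\lambda$, where $W$ is a compact metric space with $\dim W\le d$, the map $\lambda:X'\to W$ is continuous, and $\chi:D\to C(W,M_{N'})$ is an arbitrary unital homomorphism.

A system is *tame* if for every $m$, every finite $F\subseteq A_m$ and every $\varepsilon>0$, there are infinitely many $n$ with the following property. For each $t\in[0,1]$, the map
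$$A_m\to C(X_n,M_N),\qquad a\mapsto\varphi_{n,m}(a)^t,$$
is within $\varepsilon$ on $F$ of an $\varepsilon N$-diagonal homomorphism. No compatibility between different values of $t$ is required.

Systems with slow dimension growth, meaning $\liminf\dim X_n/\min(p_n,q_n)=0$, are tame: take $W=X_n$. Systems whose slices are diagonal are tame whatever the dimensions of the $X_n$.

### Results

**Theorem A.** *Let $A$ be the limit of a system of blocks.*

1. *The following are equivalent:*
   * *(i) $\lim_nV(\varphi_{n,m})=0$ for every $m$;*
   * *(ii) $A$ is simple and monotracial;*
   * *(iii) $A\otimes\mathcal Z\cong\mathcal Z$.*
2. *If the system is tame, these conditions are also equivalent to $A\cong\mathcal Z$.*

The theorem of Jiang–Su and Masumoto is the case in which every $X_n$ is a point. Our main result shows that tameness cannot be dropped. We write $\operatorname{rc}$ for the radius of comparison.

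**Theorem B.** *For every $r\in(0,\infty]$ there is a system $A_n=D(X_n;p_n,p_n+1)$, with each $X_n$ a contractible compact polyhedron and $\dim X_n/(2p_n)\to r$, whose limit $E_r$ has the following properties.*

1. *$E_r$ is simple, monotracial and projectionless, has stable rank one, and has the Elliott invariant of $\mathcal Z$.*
2. *$\operatorname{rc}(E_r)=r$. Hence the $E_r$ are pairwise non-isomorphic, and none is $\mathcal Z$-stable.*
3. *$E_r\otimes E_{r'}\cong\mathcal Z$ for all $r,r'\in(0,\infty]$.*
4. *$\mathcal Z$ and $E_r$ embed unitally in each other, and $E_r$ has a unital endomorphism that is not approximately inner.*

Thus uniqueness fails at every positive linear rate of dimension growth, however small.

**Theorem C.** *For every infinite-dimensional UHF algebra $U$ and every $r\in(0,\infty]$, there is a simple unital AH algebra of stable rank one with the Elliott invariant of $U$ and radius of comparison $r$.*

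The construction uses Villadsen's coordinate projections and Chern class obstructions [V1], his twisting by line bundles [V2], and Toms's idea of placing an obstruction inside a contractible space [T1]. Grassmannians are used for a different purpose in [T3].

The new ingredient is the homomorphism $\beta$ of Section 5, parametrized by a flag manifold. It concentrates almost all of the trace at one point and keeps the unit a trivial bundle, yet it preserves Chern class obstructions without loss.

Theorem A(2) follows Niu's principle that diagonal elements can be compared without dimension bounds. Unlike [M], we use classification theory in the proof of Theorem A. Parts 1 and 2 of Theorem B do not use it.

## 2. Conventions and quoted results

We use these standard facts about a block $D$:

* Its centre is $C(\Omega)$, and an element is full exactly when it vanishes nowhere on $\Omega$.
* Its tracial states are the maps $a\mapsto\int\operatorname{tr}a\,d\mu$, with $\mu$ a probability measure on $\Omega$.
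* $K_0(D)=\mathbb Z[1]$ and $K_1(D)=0$, by [JS] and contractibility.

It follows that a simple monotracial limit of a system has the Elliott invariant of $\mathcal Z$. It has no nontrivial projections, since its faithful trace takes integer values on projections.

We write $\precsim$ for Cuntz subequivalence and put $d_\tau(a)=\lim\tau(a^{1/n})$. Recall that $\|a-b\|<\varepsilon$ implies $(a-\varepsilon)_+\precsim b$. Also, if $a\precsim b$ and $\varepsilon>0$, then $(a-\varepsilon)_+\precsim(b-\delta)_+$ for some $\delta>0$.

All our algebras are nuclear, so quasitraces are traces by Haagerup's theorem. If $A$ has a unique tracial state $\tau$, then $\operatorname{rc}(A)$ is the infimum of the $r>0$ such that $d_\tau(a)+r<d_\tau(b)$ implies $a\precsim b$ for all $a,b\in M_\infty(A)_+$.

We quote the following results.

**(Q1)** [EGLN] Simple separable unital $\mathcal Z$-stable ASH algebras are classified by their Elliott invariants.

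**(Q2)** [KR], extending [MS]. Let $A$ be simple, separable, unital, nuclear and infinite-dimensional, with a unique tracial state $\tau$. Suppose there is $\gamma\ge1$ such that $\gamma d_\tau(a)<d_\tau(b)$ implies $a\precsim b$ for $a,b\in A_+$. Then $A\cong A\otimes\mathcal Z$.

**(Q3)** [T2, Lemma 3.1] Let $W$ be a compact metric space of dimension at most $d$, and let $a,b\in M_\infty(C(W))_+$. If $\operatorname{rank}a+d/2\le\operatorname{rank}b$ pointwise, then $a\precsim b$.

**(Q4)** [T2, Theorem 5.1], [BRTTW, §3.2]. Let $A$ be a simple limit, with unital injective maps, of separable recursive subhomogeneous algebras $A_n$. If $A_n$ is built from the pieces $C(W_{n,i},M_{k_{n,i}})$, then
$$\operatorname{rc}(A)\le\liminf_n\max_i\frac{\dim W_{n,i}}{2k_{n,i}}.$$

**(Q5)** [R] A simple, unital, exact, finite, $\mathcal Z$-stable algebra has radius of comparison zero.

## 3. Proof of Theorem A(1)

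Put $\Omega_n=X_n\times[0,1]$. Given $m\le n$, let $\mu_\omega$, for $\omega\in\Omega_n$, be the measures associated with $\varphi_{n,m}$.

**(i)⇒(ii).** A tracial state exists by compactness. Let $f\ge0$ be a $1$-Lipschitz function on $\Omega_m$, and suppose $V(\varphi_{n,m})<\delta$. Since $\{f\ge s\}^\delta\subseteq\{f+\delta\ge s\}$, integration over $s$ gives
$$\int f\,d\mu_\omega\le\int f\,d\mu_{\omega'}+\delta\qquad(\omega,\omega'\in\Omega_n).$$
The restriction to $C(\Omega_m)$ of any tracial state of $A$ is an average of the $\mu_\omega$. Hence all tracial states of $A$ agree on Lipschitz functions, and therefore on $A_m$. So $A$ is monotracial.

Let $0\ne a\in A_m$. Choose an open ball $B(z,2\delta)$ on which $a$ vanishes nowhere, and choose $n$ with $V(\varphi_{n,m})<\delta$. By injectivity, some $\mu_\omega$ gives positive mass to the closed $\delta$-ball about $z$. So every $\mu_{\omega'}$ gives positive mass to $B(z,2\delta)$, and
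$$\operatorname{tr}\varphi_{n,m}(a^*a)(\omega')=\int\operatorname{tr}(a^*a)\,d\mu_{\omega'}>0 .$$
Thus $a$ is full in $A_n$, and $A$ is simple.

**(ii)⇒(i).** Let $\tau$ be the trace. For $a\in A_m$ we have
$$\lim_n\sup_{\omega\in\Omega_n}|\operatorname{tr}\varphi_{n,m}(a)(\omega)-\tau(a)|=0.\tag{1}$$
Otherwise, extending the offending traces to states of $A$ and taking a weak\* cluster point would give a second tracial state.

Let $\mu$ be the measure on $\Omega_m$ induced by $\tau$. It has full support, because $\tau$ is faithful. Fix $\delta>0$. By compactness, $c=\inf_z\mu(B(z,\delta))>0$. By (1), the $\mu_\omega$ tend to $\mu$ in the Prokhorov metric, uniformly in $\omega$. So for large $n$, all $\omega\in\Omega_n$ and all Borel sets $S$,
$$\mu_\omega(S)\le\mu(S^\delta)+c/2,\qquad\mu(S)\le\mu_\omega(S^\delta)+c/2 .$$

Let $K$ be closed and nonempty, with $K^{3\delta}\ne\Omega_m$. By connectedness there is a point $z$ at distance $2\delta$ from $K$. Then $B(z,\delta)\subseteq K^{3\delta}\setminus K^\delta$, so
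$$\mu_\omega(K)\le\mu(K^\delta)+c/2\le\mu(K^{3\delta})-c/2\le\mu_{\omega'}(K^{4\delta}).$$
The outer inequality is trivial for all other closed $K$. Hence $V(\varphi_{n,m})\le4\delta$.

**(ii)⇔(iii).** Under (ii), $A\otimes\mathcal Z$ is a simple $\mathcal Z$-stable ASH algebra with the invariant of $\mathcal Z$, so (Q1) gives (iii). Conversely, a nontrivial ideal or a second trace of $A$ would give one of $A\otimes\mathcal Z$. ∎

## 4. Proof of Theorem A(2)

**Lemma 4.1.** *Let $X,W$ be compact metric spaces and $\lambda:X\to W$ a continuous map. Let $d,s\ge0$ be integers with $\dim W\le d$. Put $h=h_1\oplus(h_2\circ\lambda)$, where $h_1\in C(X,M_L)_+$ takes diagonal values and $h_2\in C(W,M_{L'})_+$.*

*(a) If $\operatorname{rank}h\le s$ everywhere, then $h\precsim1_{2s+d}$.*

*(b) If $\operatorname{rank}h\ge2s+d$ everywhere, then $1_s\precsim h$.*

*Proof.* We may assume that $s\ge1$ and that $\lambda$ is onto. Let $T$ be an $L\times s$ Vandermonde matrix, so that any set of at most $s$ rows is linearly independent.

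(a) There is $c>0$ with $\|T^*\zeta\|^2\ge c\|\zeta\|^2$ whenever $\zeta$ has at most $s$ nonzero coordinates. Therefore
$$c\,h_1\le h_1^{1/2}TT^*h_1^{1/2}\precsim1_s.$$
By (Q3), $h_2\precsim1_{s+d}$.

(b) The open sets $\{\operatorname{rank}h_1\ge s\}$ and $\{\operatorname{rank}(h_2\circ\lambda)\ge s+d\}$ cover $X$. Choose a partition of unity $g_1,g_2$ with supports contained in them. The matrix $T^*h_1T$ is invertible on $\operatorname{supp}g_1$. By (Q3), there is a continuous $L'\times s$ matrix function $v$ on $\lambda(\operatorname{supp}g_2)$ with $v^*h_2v$ invertible. So
$$g_1T^*h_1T+g_2\cdot(v^*h_2v)\circ\lambda$$
is invertible in $C(X,M_s)$, and it has the form $z^*hz$. ∎

Call an element of a block *diagonal* if all its values are diagonal matrices.

**Lemma 4.2.** *Let $\tau$ be a tracial state on a block $D$, let $c\in D_+$, and let $\varepsilon>0$. There are diagonal elements $f_1,\dots,f_L,h\in D_+$ with*
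$$(c-\varepsilon)_+\precsim\bigoplus_jf_j,\qquad\sum_jd_\tau(f_j)\le d_\tau(c)+\varepsilon,$$
$$h\precsim c,\qquad d_\tau(h)\ge d_\tau((c-\varepsilon)_+)-\varepsilon .$$

*Proof.* Fix $\omega\in\Omega$. The fibre of $D$ at $\omega$ contains a diagonal projection $P$ of the same rank as $c(\omega)$. Choose $v,w\in D$ such that $c=v^*Pv$ and $P=w^*cw$ at $\omega$. On a small open neighbourhood $U$ of $\omega$ we have
$$\|c-v^*Pv\|<\varepsilon,\qquad\|P-w^*cw\|<1/2,$$
and $gP\in D$ for every $g\in C(\Omega)$ supported in $U$. The two estimates give $\operatorname{rank}(c-\varepsilon)_+\le\operatorname{rank}P\le\operatorname{rank}c$ on $U$.

Cover $\Omega$ by finitely many such sets $U_1,\dots,U_L$, with data $P_j,v_j,w_j$. Choose a Borel partition $S_j\subseteq U_j$ of $\Omega$. If $\mu$ is the measure of $\tau$, then
$$d_\tau((c-\varepsilon)_+)\le\sum_j\mu(S_j)\operatorname{tr}P_j\le d_\tau(c).\tag{2}$$

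Choose open sets $U_j'$ with $S_j\subseteq U_j'\subseteq U_j$ and $\mu(U_j'\setminus S_j)<\varepsilon/L$. Let $(g_j)$ be a partition of unity subordinate to them, and put $f_j=g_jP_j$. Then $\|c-\sum v_j^*f_jv_j\|<\varepsilon$. Together with (2), this proves the first two assertions.

Next choose compact sets $C_j\subseteq S_j$ with $\mu(S_j\setminus C_j)<\varepsilon/L$. Choose continuous functions $k_j\ge0$ with pairwise disjoint supports, such that $k_j$ is supported in $U_j$ and equals $1$ on $C_j$. Put $h=\sum k_jP_j$ and $z=\sum w_jk_j^{1/2}P_j$. Then $h\le2z^*cz$. Together with (2), this proves the other two assertions. ∎

**Lemma 4.3.** *Let $a,b_1,b_2$ be positive elements of a block $D$. If $a^t\precsim b_i^t$ for all $t\in[0,1]$ and $i=1,2$, then $a\precsim b_1\oplus b_2$.*

*Proof.* Fix $\varepsilon>0$. Slice maps are onto, so each $t$ has a neighbourhood $J$ for which there are $v_1,v_2\in D$ with $\|a-v_i^*b_iv_i\|<\varepsilon$ on $X\times J$. Refine this cover to relatively open intervals $J_1,\dots,J_L$ of which only consecutive ones meet. Let $v_{i,j}$ be the corresponding elements, and let $(g_j)$ be a subordinate partition of unity. Put
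$$z_1=\sum_{j\text{ odd}}g_j^{1/2}v_{1,j},\qquad z_2=\sum_{j\text{ even}}g_j^{1/2}v_{2,j}.$$
Then $\|a-z_1^*b_1z_1-z_2^*b_2z_2\|<\varepsilon$. ∎

**Proof of Theorem A(2).** If $A\cong\mathcal Z$, then (ii) holds. Conversely, let $A$ be the simple limit of a tame system, with unique trace $\tau$. By (Q2) and part 1, it suffices to prove that
$$10\,d_\tau(a)<d_\tau(b)\ \Longrightarrow\ a\precsim b\qquad(a,b\in A_+).$$

*Reduction to a finite stage.* Choose $\theta$ with $d_\tau(a)<\theta<d_\tau(b)/10$. In the tracial representation, the weak closure of $\overline{bAb}$ is a corner of a II$_1$ factor, with unit of trace $d_\tau(b)$. By Kaplansky's theorem, we can approximate a trace-zero symmetry of this corner strongly by self-adjoint contractions in $\overline{bAb}$. The positive and negative parts of a good approximant are orthogonal elements $b_1,b_2\in\overline{bAb}$ with $d_\tau(b_i)>5\theta$.

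Given $\eta>0$, approximation in the inductive limit gives $m$ and $c,c_1,c_2\in(A_m)_+$ with
$$(a-\eta)_+\precsim c\precsim a,\qquad c_i\precsim b_i,\qquad d_\tau(c_i)>5\theta .$$
Since $b_1\oplus b_2\precsim b$, it suffices to show that $(c-\varepsilon)_+\precsim c_1\oplus c_2$ for each $\varepsilon>0$.

*Reduction to diagonal elements.* Apply Lemma 4.2 to $c,c_1,c_2$ with a small tolerance. Normalize the diagonal elements obtained below $c_1,c_2$, and replace them by high roots. We obtain diagonal elements $f_j\ge0$, diagonal positive contractions $h_i\precsim c_i$, and $\delta>0$ such that
$$(c-\varepsilon)_+\precsim\bigoplus_j(f_j-2\delta)_+,\qquad\sum_jd_\tau(f_j)<\theta,\qquad\tau((h_i-\delta)_+)>5\theta .$$
Put $g(u)=\min(1,u/\delta)$, so that $\sum_j\tau(g(f_j))<\theta$.

*Comparison on slices.* By (1) and tameness, there is an $n$ with the following property. For every $t$ there are an integer $d\le\theta N/3$ and a $d$-diagonal map $\psi:A_m\to C(X_n,M_N)$ such that:

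* $\psi$ is within $\delta$ of $\varphi_{n,m}(\cdot)^t$ on the elements $(f_j-\delta)_+$ and $h_i$;
* $\sum_j\operatorname{tr}\psi(g(f_j))<\theta$ and $\operatorname{tr}\psi((h_i-\delta)_+)>5\theta$ everywhere on $X_n$.

Put $s=\lfloor\theta N\rfloor$. At every point, $\bigoplus_j\psi((f_j-\delta)_+)$ has rank at most $s$, and $\psi((h_i-\delta)_+)$ has rank at least $5\theta N\ge2(2s+d)+d$. Up to unitary equivalence, both elements have the form considered in Lemma 4.1. Hence
$$\bigoplus_j\varphi_{n,m}((f_j-2\delta)_+)^t\precsim\bigoplus_j\psi((f_j-\delta)_+)\precsim1_{2s+d}\precsim\psi((h_i-\delta)_+)\precsim\varphi_{n,m}(h_i)^t .$$
Lemma 4.3, applied in $A_n$, gives $(c-\varepsilon)_+\precsim h_1\oplus h_2\precsim c_1\oplus c_2$. ∎

## 5. The inductive step for Theorem B

Let $\mathcal Y$ be the class of finite products of complex partial flag manifolds of positive dimension. For $Y\in\mathcal Y$ of complex dimension $e$, the cone
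$$CY=(Y\times[0,1])/(Y\times\{0\})$$
is a contractible compact polyhedron of dimension $2e+1$. We identify $Y$ with $Y\times\{1\}$. Cohomology and Chern classes have rational coefficients.

**Lemma 5.1.** *Let $D=D(X;p,q)$ be a block with $X$ a polyhedron, and let $N\ge2pq$. Any two unital homomorphisms $D\to M_N$ are joined by a pointwise continuous path of unital homomorphisms whose kernels have zero intersection.*

*Proof.* Fix $o\in X$. The unitary group and $X$ are path connected. So, after decomposing into irreducibles, any representation can be deformed into $i$ copies of $a\mapsto a^0(o)$ and $j$ copies of $a\mapsto a^1(o)$, where $ip+jq=N$. Two such pairs $(i,j)$ differ by a multiple of $(q,-p)$. Evaluation along $\{o\}\times[0,1]$ joins $q$ copies of the first representation to $p$ copies of the second. So the space of unital homomorphisms $D\to M_N$ is path connected.

Since $N-pq\ge pq$, this number is a nonnegative integer combination of $p$ and $q$. Hence $D$ has a unital representation $\nu$ of dimension $N-pq$. Route the path through the representations $\operatorname{ev}_\omega\oplus\nu$, with $\omega$ running along a Peano curve onto $\Omega$. ∎

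Write $s_{\min}$ for the least singular value of a matrix.

**Proposition 5.2.** *Let $Y\in\mathcal Y$ have complex dimension $e$, let $o\in Y$, and let $p\ge2$. Put $D=D(CY;p,p+1)$ and $\pi(a)=a^0(o)$. Let $\kappa$ be a nonzero unital finite-dimensional representation of $D$, let $0<\varepsilon<1$, and let $r\ge e/p$ be real.*

*There are $Y'\in\mathcal Y$, integers $K\ge2$ and $p'$, and a unital embedding*
$$\varphi:D\to D'=D(CY';p',p'+1)$$
*with the following properties.*

*(a) $(1-\varepsilon)p'\le Kp\le p'$, and $\dim_{\mathbb C}Y'=\lfloor rp'\rfloor$.*

*(b) For each $\omega\in\Omega'$, the representation $a\mapsto\varphi(a)(\omega)$ contains $\kappa$. It also contains a multiple of $\pi$ that occupies at least the fraction $1-\varepsilon$ of its dimension.*

*(c) $\operatorname{dist}(\varphi(a),GL(D'))\le3s_{\min}(\kappa(a))$ for every $a\in D$.*

*(d) If $a^0$ is constant, then $\varphi(a)\in1\otimes\mathcal Z_{p',p'+1}$ and $\operatorname{rank}\varphi(a)^0\ge K\operatorname{rank}a^0$.*

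*(e) Let $b\in M_s(D)_+$. Suppose that $b^0|_Y$ has constant rank $R$, and that its range bundle $\xi$ has $c_j(\xi)\ne0$. Then $\varphi(b)^0|_{Y'}$ has constant rank at most $KR+s\varepsilon p'$, and its range bundle $\xi'$ has $c_{Kj}(\xi')\ne0$.*

*Proof.* **Parameters.** Put $X=CY$ and $\sigma=\kappa^{\oplus p}$. Choose $k\ge2$ so large that $N=kp+\dim\sigma$ satisfies $kp/N>1-\varepsilon$. Put $m=ke$. Since $m/N<e/p\le r$, every sufficiently large $l>m$ satisfies
$$(l-m)kp\ge(1-\varepsilon)(lN+1),\qquad ml+\tfrac12m(m-1)\le rlN.\tag{3}$$
Fix such an $l$, and put $K=kl$ and $p'=lN$.

Let $F$ be the space of $m$-tuples $P=(P_1,\dots,P_m)$ of mutually orthogonal rank-one projections in $M_l$, and put $Q=1-\sum P_i$. The space $F$ is a flag manifold of complex dimension $ml-m(m+1)/2$. Therefore $(Y^k)^m\times F$ has complex dimension $ml+m(m-1)/2$. By (3), there is $h\ge0$ such that
$$Y'=(Y^k)^m\times F\times(\mathbb{CP}^1)^h$$
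has complex dimension $\lfloor rp'\rfloor$. This gives (a). Put $X'=CY'$, and let $*$ be its vertex.

**The map on the face $t=0$.** Define $\alpha:D\to C(X^k,M_N)$ by
$$\alpha(a)(x_1,\dots,x_k)=\operatorname{diag}\big(a^0(x_1),\dots,a^0(x_k),\sigma(a)\big).$$

Put $w_0=(o,\dots,o)\in Y^k$. Contract $X$ by first shrinking the cone to its vertex and then moving the vertex to $o$. Doing this in each coordinate gives a homotopy $G_u:X^k\to X^k$, $u\in[0,1]$, with $G_1=\mathrm{id}$ and $G_0\equiv w_0$.

For $y=(w_1,\dots,w_m,P,z)\in Y'$ and $f\in C(X^k,M_N)$, put
$$\beta(f)([y,u])=\sum_{i=1}^mf(G_u(w_i))\otimes P_i+f(w_0)\otimes Q .$$
At $u=0$ this equals $f(w_0)\otimes1_l$, which does not depend on $y$. So $\beta$ is a well-defined unital homomorphism into $C(X',M_{p'})$. Put $\rho=\beta\circ\alpha$, and write $\rho_x$ for its evaluation at $x\in X'$.

**Extension over $[0,1]$.** Put $\pi'(a)=a^1(o)$ and $\nu=\pi^{\oplus(K-1)}\oplus\sigma^{\oplus l}$. Then $\rho_*\cong\nu\oplus\pi$, and $\nu\oplus\pi'$ has dimension $p'+1$.

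Both $\rho_*\otimes1_{p'+1}$ and $1_{p'}\otimes(\nu\oplus\pi')$ contain $\nu^{\oplus p'}$, with a complement of dimension $p'(p+1)\ge2p(p+1)$. Apply Lemma 5.1 to the complements, and use paths of unitaries at the two ends. This gives a jointly faithful path $(\gamma_t)_{1/2\le t\le1}$ of unital representations, each containing $\nu^{\oplus p'}$, with
$$\gamma_{1/2}=\rho_*\otimes1_{p'+1},\qquad\gamma_1=1_{p'}\otimes(\nu\oplus\pi').$$
Define
$$\varphi(a)([y,u],t)=\begin{cases}\rho_{[y,(1-2t)u]}(a)\otimes1_{p'+1},&0\le t\le1/2,\\ \gamma_t(a),&1/2\le t\le1.\end{cases}$$
This is a unital embedding of $D$ in $D'$, and $\varphi(a)^0=\rho(a)$.

**Proof of (b).** Every $\rho_x$ contains $l-m$ copies of $\pi^{\oplus k}\oplus\sigma$. Every $\gamma_t$ contains $\sigma$, together with $p'(K-1)\ge p'(l-m)k$ copies of $\pi$. The claim now follows from (3).

**Proof of (c).** Let $\delta>s_{\min}(\kappa(a))$. Since $\sigma=\kappa^{\oplus p}$, the element $\alpha(a)$ is at distance less than $\delta$ from
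$$\operatorname{diag}(a^0(x_1),\dots,a^0(x_k),S)$$
for some constant matrix $S$ of nullity at least $p$.

This element is a limit of invertibles, by the usual nilpotent argument. Indeed, after multiplying on both sides by constant invertibles, we may assume that $S=0_p\oplus S'$. The constant matrix $S'$ is a limit of invertibles. The product of $\operatorname{diag}(a^0(x_1),\dots,a^0(x_k),0_p)$ with a cyclic block permutation is nilpotent, and so it too is a limit of invertibles.

Applying $\beta$, we obtain an invertible $f\in C(X',M_{p'})$ with $\|f-\rho(a)\|<\delta$. For $t\le1/2$, we approximate $\varphi(a)$ by $f([y,(1-2t)u])\otimes1$.

For $t\ge1/2$, choose $1/2=t_0<\dots<t_L=1$ such that $\|\gamma_t(a)-\gamma_{t_i}(a)\|<\delta$ on $[t_i,t_{i+1}]$. Choose invertible matrices $z_i$ with $\|z_i-\gamma_{t_i}(a)\|<\delta$, where $z_0=f(*)\otimes1$ and $z_L\in1\otimes M_{p'+1}$.

The invertible matrices in an open ball form a path-connected set, because the complex line through two of them contains only finitely many singular matrices. So we can join $z_i$ to $z_{i+1}$ through invertibles in the open $2\delta$-ball about $\gamma_{t_i}(a)$. Altogether we obtain an invertible element of $D'$ within $3\delta$ of $\varphi(a)$.

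**Proof of (d).** If $a^0$ is constant, then so are $\alpha(a)$ and $\rho(a)=\alpha(a)(w_0)\otimes1_l$. Both assertions follow.

**Proof of (e).** Over $Y^k$, the range bundle $\eta$ of $\alpha(b)$ is the sum of $\xi\times\dots\times\xi$ and a trivial bundle. Its rank is $R_1=kR+\operatorname{rank}\sigma(b)$. Put $J=kj$. The class $c_J(\eta)$ has the Künneth component $c_j(\xi)^{\otimes k}$, so it is nonzero. Also $J\le m$, since $j\le e$.

Let $\mathcal L_i$ and $\mathcal Q$ be the range bundles of $P_i$ and $Q$. Let $\eta_i$ be the pullback of $\eta$ from the $i$-th factor $Y^k$ of $Y'$. Since $w_0\in Y^k$, the matrix $\alpha(b)(w_0)$ also has rank $R_1$. Hence
$$\xi'\cong\bigoplus_{i=1}^m(\eta_i\otimes\mathcal L_i)\oplus\mathcal Q^{\oplus R_1}.$$
Its rank is $lR_1\le KR+sl\dim\sigma\le KR+s\varepsilon p'$. Put $\ell_i=c_1(\mathcal L_i)$. The total Chern class of $\xi'$ is
$$c(\xi')=c(\mathcal Q)^{R_1}\prod_{i=1}^m\ \sum_{v=0}^{R_1}c_v(\eta_i)(1+\ell_i)^{R_1-v}.$$

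The bundle $\mathcal Q\oplus\bigoplus_i\mathcal L_i$ is trivial, so $c(\mathcal Q)\prod_i(1+\ell_i)=1$. The Künneth component of $c(\xi')$ in $H^{2J}(Y^k)^{\otimes m}\otimes H^*(F)$ is therefore
$$c_J(\eta)^{\otimes m}\otimes\Big(c(\mathcal Q)^{R_1}\prod_i(1+\ell_i)^{R_1-J}\Big)=c_J(\eta)^{\otimes m}\otimes c(\mathcal Q)^J .$$
Since $\mathcal Q$ has rank $l-m$, the part of this class in total degree $2Jl=2Kj$ is
$$c_J(\eta)^{\otimes m}\otimes c_{l-m}(\mathcal Q)^J.\tag{4}$$

The bundle $\mathcal Q$ is the pullback of the universal quotient bundle on the Grassmannian $\operatorname{Gr}(m,l)$ of $m$-planes in $\mathbb C^l$. On the Grassmannian, $c_{l-m}^m$ is the class of a point. To see this, note that $m$ independent vectors define a section of the sum of $m$ copies of the quotient bundle. This section vanishes only at their span, and it does so transversally.

The projection $F\to\operatorname{Gr}(m,l)$ is a full flag bundle, so it is injective on cohomology. Since $J\le m$, we conclude that $c_{l-m}(\mathcal Q)^J\ne0$. Thus (4) is nonzero, and so $c_{Kj}(\xi')\ne0$. ∎

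## 6. Proofs of Theorems B and C

### The system

Put $r_n=r$ if $r<\infty$, and $r_n=n$ if $r=\infty$. We construct blocks $A_n=D(CY_n;p_n,p_n+1)$ with
$$e_n:=\dim_{\mathbb C}Y_n=\lfloor r_np_n\rfloor.$$
Start with $p_1\ge2$ such that $r_1p_1\ge1$, and with $Y_1=(\mathbb{CP}^1)^{e_1}$. Given $A_1\subseteq\dots\subseteq A_n$, make the following choices.

* Choose $o_n\in Y_n$, and put $\pi_n(a)=a^0(o_n)$.
* Let $\xi_n$ be the sum of $e_n$ copies of an ample line bundle on the projective manifold $Y_n$. Then $c_{e_n}(\xi_n)\ne0$.
* The restriction $A_n\to C(Y_n,M_{p_n})$ is onto. So we can choose $b_n\in M_{s_n}(A_n)_+$ such that $b_n^0|_{Y_n}$ is a projection with range $\xi_n$. We take the sequence $(s_n)$ nondecreasing and put $\varepsilon_n=2^{-n}/s_n$.
* Choose a dense sequence $(a_{n,i})_i$ in $A_n$. Choose a unital finite-dimensional representation $\kappa_n$ of $A_n$ with $\|\kappa_n(a_{m,i})\|\ge\|a_{m,i}\|-1/n$ for all $m,i\le n$.

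Apply Proposition 5.2 with $\pi_n,\kappa_n,\varepsilon_n$ and $r_{n+1}$. It gives the block $A_{n+1}$, the connecting map and an integer $K_n$. Below, (a)–(e) refer to that proposition.

Let $E_r$ be the limit. By (a), $p_n\ge2^n$. Hence $\dim(CY_n)/(2p_n)\to r$. The choice of the $\kappa_n$ gives
$$\lim_n\|\kappa_n(a)\|=\|a\|\qquad\Big(a\in\bigcup_mA_m\Big).\tag{5}$$

### Proof of Theorem B(1)

*Simplicity.* If $0\ne a\in A_m$, then $\kappa_n(a)\ne0$ for large $n$, by (5). By (b), $a$ is then full in $A_{n+1}$.

*The trace.* A tracial state exists by compactness. By (b), every tracial state $\tau$ of $E_r$ satisfies
$$\tau|_{A_n}=(1-\varepsilon_n)\operatorname{tr}\circ\pi_n+\varepsilon_n\tau_n\tag{6}$$
for some tracial state $\tau_n$ of $A_n$. So any two tracial states differ by at most $2\varepsilon_n$ in norm on $A_n$, and hence they are equal. By Section 2, $E_r$ is projectionless and has the Elliott invariant of $\mathcal Z$.

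*Stable rank one.* Let $a\in A_m$ be non-invertible. Then some value of $a$ is singular, so $\|a\|^2 1-a^*a$ has norm $\|a\|^2$. Applying (5) to this element gives $s_{\min}(\kappa_n(a))\to0$. By (c), $a$ is a limit of invertible elements of $E_r$. ∎

### Proof of Theorem B(2)

The block $A_n$ is recursive subhomogeneous, with one piece for each of $CY_n\times\{0\}$, $CY_n\times\{1\}$ and $CY_n\times[0,1]$. So (Q4) gives
$$\operatorname{rc}(E_r)\le\liminf_n\frac{e_n+1}{p_n}=r.$$

For the lower bound, fix $n\ge3$ and put $u=\lfloor2^{2-n}p_n\rfloor+1\le p_n$. Choose a projection $P\in M_{p_n}$ of rank $u$, and define $a_n\in A_n$ by $a_n(x,t)=(1-t)P\otimes1$. We claim that $a_n\not\precsim b_n$ in $E_r$.

For $j\ge n$, put $\Lambda_j=K_n\cdots K_{j-1}$, with $\Lambda_n=1$. By (a),
$$\Lambda_jp_n/p_j\ge\prod_{i\ge n}(1-2^{-i})\ge1/2 .$$
By (d), $\varphi_{j,n}((a_n-\frac12)_+)^0$ is a constant matrix of rank at least
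$$\Lambda_ju>2^{1-n}p_j.\tag{7}$$

By (e), $\varphi_{j,n}(b_n)^0|_{Y_j}$ has constant rank, and its range bundle $\zeta_j$ satisfies $c_{\Lambda_je_n}(\zeta_j)\ne0$. Write its rank as $\Lambda_je_n+T_j$. Then $T_n=0$, and
$$T_{j+1}\le K_jT_j+s_n\varepsilon_jp_{j+1}.$$
Since $K_jp_j\le p_{j+1}$ and $s_n\varepsilon_j\le2^{-j}$, we get $T_{j+1}/p_{j+1}\le T_j/p_j+2^{-j}$. Therefore
$$T_j\le2^{1-n}p_j.\tag{8}$$

Suppose that $a_n\precsim b_n$ in $E_r$. Then $(a_n-\frac12)_+\precsim b_n$ in matrices over some $A_j$. Restrict to $Y_j$ in the slice at $0$. By (7) and (8), $\zeta_j$ has a trivial subbundle of rank greater than $T_j$. Its complement has rank less than $\Lambda_je_n$, which forces $c_{\Lambda_je_n}(\zeta_j)=0$. This contradiction proves the claim.

On the other hand, (6) gives
$$d_\tau(a_n)\le u/p_n+\varepsilon_n\le6\cdot2^{-n},\qquad d_\tau(b_n)\ge(1-\varepsilon_n)e_n/p_n .$$
Hence
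$$\operatorname{rc}(E_r)\ge\limsup_n\big(d_\tau(b_n)-d_\tau(a_n)\big)\ge r.$$
By (Q5), $E_r$ is not $\mathcal Z$-stable. ∎

### Proof of Theorem B(3)

Use primes for the data defining $E_{r'}$. The algebra $E_r\otimes E_{r'}$ is simple and monotracial, and it is the limit of the algebras $A_n\otimes A_n'$.

Each $A_n\otimes A_n'$ is recursive subhomogeneous, with one piece for each of the nine cells of the square $[0,1]^2$. The base spaces have dimension at most $2e_n+2e_n'+4$, and the matrix sizes are at least $p_np_n'$. Moreover,
$$\frac{e_n+e_n'+2}{p_np_n'}\le(r_n+r_n'+2)2^{-n}\longrightarrow0 .$$
By (Q4), the radius of comparison of $E_r\otimes E_{r'}$ is zero. By (Q2), this algebra is $\mathcal Z$-stable. Theorem A(1), applied twice, now gives
$$E_r\otimes E_{r'}\cong E_r\otimes E_{r'}\otimes\mathcal Z\cong E_r\otimes\mathcal Z\cong\mathcal Z.\qquad∎$$

### Proof of Theorem B(4)

By (d), the subalgebras $1\otimes\mathcal Z_{p_n,p_n+1}$ form a subsystem. The arguments for part 1 show that its limit is simple and monotracial, so this limit is $\mathcal Z$ by [JS]. In the other direction, $E_r\subseteq E_r\otimes\mathcal Z\cong\mathcal Z$.

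Let $\chi$ be the composite $E_r\to\mathcal Z\to E_r$. Both maps preserve the unique traces. For large $n$ we have $d_\tau(a_n)<d_\tau(b_n)$, so $\chi(a_n)\precsim\chi(b_n)$ by (Q5) applied to $\mathcal Z$. An approximately inner endomorphism preserves Cuntz classes, and $a_n\not\precsim b_n$. So $\chi$ is not approximately inner. ∎

### Proof of Theorem C

Repeat the construction with $D=C(CY,M_p)$ and $a^0=a$, taking $\rho=\beta\circ\alpha$ itself as the connecting map. It is injective, because the first coordinates of the points $G_u(w)$, for $w\in Y^k$ and $u\in[0,1]$, exhaust $CY$. The proofs of (a)–(e) establish the same properties for $\rho$, with (d) now saying that constants map to constants.

The proofs of simplicity, uniqueness of the trace, stable rank one and $\operatorname{rc}=r$ then apply unchanged, with $a_n$ the constant projection $P$.

The matrix sizes satisfy $p'=p\,(k+\dim\kappa)\,l$. Here first $k$ and then $l$ may be any sufficiently large integers. Write $U=\bigotimes_iM_{u_i}$ with $u_i\ge2$. Choose $p_1$, and then the successive numbers $k+\dim\kappa$ and $l$, to be the products of consecutive finite segments of the sequence $(u_i)$.

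Every vector bundle over $CY_n$ is trivial, and $K^1(CY_n)=0$. So the limit has the ordered $K_0$-group and unit class of $U$, and its $K_1$-group vanishes. The pairing with the trace is determined, because this $K_0$-group has a unique state. ∎

**Remark.** Suppose that, in Section 5, the flag manifold $F$ is replaced by one of its points, and $h$ is increased so that the dimensions stay the same. Then every slice of every $\varphi_{n,m}$ is diagonal, and the limit is still simple and monotracial. By Theorem A it is $\mathcal Z$, even when $r=\infty$. So Theorem A does cover systems with fast dimension growth, and the flag manifolds are what make $E_r$ differ from $\mathcal Z$.
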